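\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cU{\mathcal{U}}
\newcommand\im{\operatorname{Im}}
\newcommand\re{\operatorname{Re}}

\title[A short proof of the threshold expansions on $\Z^3$]{A Short Proof of the Threshold Resolvent Expansions for Discrete Schr\"odinger Operators on $\Z^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

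\begin{abstract}
We give a short, self-contained proof of the resolvent expansions of Chen, Huang and Yao for $H=-\Delta+V$ on $\Z^3$ at the thresholds $0,4,8,12$, including resonances, eigenvalues and two derivatives of the remainders. The free resolvent is read off from explicit Euclidean kernels. One positivity identity then describes the threshold states, and one Neumann series gives the expansions.

The argument needs less decay than the original one. In particular, the Jensen--Kato type time-decay estimates follow for $|V(n)|\lesssim\langle n\rangle^{-\beta}$ with $\beta>7$ instead of $\beta>11$, and with no assumption on embedded eigenvalues.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

\subsection{Introduction}
The local decay of a Schr\"odinger evolution is decided by the singularities of the resolvent at the critical values of the symbol. For $-\Delta+V$ on $\R^3$, Jensen and Kato \cite{JK79} showed that the resolvent at energy $\omega\to0$ is bounded, of order $\omega^{-1/2}$, or of order $\omega^{-1}$, according as zero is regular, a resonance, or an eigenvalue. Murata \cite{Mur82} considered more general symbols, and Jensen and Nenciu \cite{JN01} organized such computations into an iterative inversion scheme.

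This paper concerns the lattice operator
\[
H=H_0+V,\qquad (H_0\phi)(n)=-(\Delta\phi)(n)=\sum_{|m-n|=1}\big(\phi(n)-\phi(m)\big),\qquad n\in\Z^3,
\]
with a real potential $V$. The unitary map $(\cF\phi)(\theta)=(2\pi)^{-3/2}\sum_ne^{-in\cdot\theta}\phi(n)$ turns $H_0$ into multiplication by
\[
h(\theta)=\sum_{j=1}^3(2-2\cos\theta_j),\qquad\theta\in\T^3=(\R/2\pi\Z)^3 .
\]
The extrema of $h$ give the \emph{elliptic thresholds} $0$ and $12$, and its saddle points give the \emph{hyperbolic thresholds} $4$ and $8$.

On $\Z$ the threshold types were classified by Ito and Jensen \cite{IJ15}. Regular thresholds were treated by Komech, Kopylova and Vainberg \cite{KKV08} on $\Z^2$ and by Kopylova \cite{Kop09} on $\Z^3$. Ito and Jensen \cite{IJ19} found the branching part of the free kernel in every dimension, and Nomura and Taira \cite{NT20} proved that hyperbolic thresholds carry no resonances.

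Recently, Chen, Huang and Yao \cite{CHY26} obtained expansions on $\Z^3$ for every threshold type. Theirs is the only proof that we know of. It starts from Kopylova's free expansions and refines them by computing kernel coefficients. The threshold states are then described by two separate arguments, based on the asymptotics of the lattice Green function at $0$ and on the Fermi surface analysis of \cite{NT20} at $4$. The Jensen--Nenciu iteration completes the proof. For the time decay they also use Mourre theory.

We prove the same theorems without these tools, in three steps that are common to all thresholds $\lambda$.
\begin{enumerate}
\item In suitable local coordinates on $\T^3$, the function $h-\lambda$ is linear or quadratic near its zeros. Changes of coordinates preserve Sobolev spaces, so the weighted estimates for $(H_0-\lambda-\omega)^{-1}$ reduce to Hilbert--Schmidt bounds for explicit Euclidean kernels. No lattice kernel has to be expanded.
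\item We insert the resulting Taylor expansion in $\sqrt\omega$ into
\[
\im\langle(H_0-z)^{-1}f,f\rangle=\im z\,\|(H_0-z)^{-1}f\|^2 .
\]
This identifies the eigenfunctions among the threshold states and shows that the coefficient of $\omega$ is nondegenerate on them. At a saddle, the sign of the coefficient of $\sqrt\omega$ also excludes resonances.
\item After a rescaling on two finite-dimensional subspaces, $I+(H_0-z)^{-1}V$ has an invertible limit at the threshold.
\end{enumerate}

Several ingredients are borrowed. The quadratic coordinates appear in \cite{Kop09,IJ19}. The comparison with an ultrahyperbolic operator is the starting point of \cite{IJ19}, where it is also recalled that the model kernel is known in closed form. The Hilbert--Schmidt bounds and the splitting into three rescaled blocks go back to \cite{JK79}. Nonnegativity of the imaginary part was used at embedded thresholds in \cite{NT20} and by Richard and Tiedra de Aldecoa \cite{RT16}, who also deduced from their expansions that eigenvalues do not accumulate. The savings here come from transferring the model resolvents as operators between weighted spaces, and from identity \eqref{eq:key} below.

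\subsection{Main Results}
Throughout, $V$ is real and $|V(n)|\lesssim\langle n\rangle^{-\beta}$ with $\beta>3$. Put $\ell^{2,s}=\langle n\rangle^{-s}\ell^2(\Z^3)$ and $W=\bigcap_{r>1/2}\ell^{2,-r}$. Let $\cB(s,-r)$ be the space of bounded operators from $\ell^{2,s}$ to $\ell^{2,-r}$, and let $\langle f,g\rangle=\sum_nf(n)\overline{g(n)}$. We write $R_V(z)=(H-z)^{-1}$, and $P_\lambda$ for the orthogonal projection onto $\operatorname{Ker}(H-\lambda)\subset\ell^2$. The threshold types are those of \cite{CHY26}.

\begin{definition}\label{def:types}
A \textbf{threshold state} at $\lambda\in\{0,12\}$ is a solution $\phi\in W$ of $H\phi=\lambda\phi$. A threshold state at $\lambda\in\{4,8\}$ is a solution $\phi\in\ell^{2,-1}$ of $\phi+R_0(\lambda\pm i0)V\phi=0$. The threshold is
\begin{itemize}
\item[(i)] \textbf{regular} if it has no nonzero threshold state;
\item[(ii)] \textbf{a resonance} if it has nonzero threshold states, none of which is in $\ell^2$;
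\item[(iii)] \textbf{an eigenvalue} if it has a nonzero threshold state in $\ell^2$.
\end{itemize}
\end{definition}

The boundary values used here exist by Lemma \ref{lem:free} and \eqref{eq:reflect}. The choice of sign does not affect the type, because complex conjugation exchanges the two equations.

We take $\im\sqrt\omega>0$ for $\omega\notin[0,\infty)$. The notation $F(\omega)=O_2(\omega^a)$ means that $\|F^{(j)}(\omega)\|\lesssim|\omega|^{a-j}$ for $j=0,1,2$. An expansion is \emph{twice differentiable} if its remainder $O(\omega^a)$ is $O_2(\omega^a)$. All remainder bounds are uniform in $\arg\omega$.

\begin{theorem}[Elliptic thresholds]\label{thm:ell}
Let $\sigma>3/2$. As $\omega\to0$ with $\arg\omega\in(0,2\pi)$, the following hold in $\cB(\sigma,-\sigma)$.
\begin{itemize}
\item[(i)] If $\beta>3$ and $0$ (resp.\ $12$) is regular, then
\[
R_V(\omega)=A_0+O(\omega^{1/2}),\qquad R_V(12-\omega)=\widetilde A_0+O(\omega^{1/2}).
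\]
\item[(ii)] If $\beta>5$ and $0$ (resp.\ $12$) is a resonance, then
\[
R_V(\omega)=A_1\omega^{-1/2}+O(1),\qquad R_V(12-\omega)=\widetilde A_1\omega^{-1/2}+O(1).
\]
\item[(iii)] If $\beta>7$ and $0$ (resp.\ $12$) is an eigenvalue, then
\[
R_V(\omega)=-P_0\,\omega^{-1}+O(\omega^{-1/2}),\qquad R_V(12-\omega)=P_{12}\,\omega^{-1}+O(\omega^{-1/2}).
\]
\end{itemize}
If $\sigma>5/2$, each expansion is twice differentiable.
\end{theorem}

\begin{theorem}[Hyperbolic thresholds]\label{thm:hyp}
Let $\beta>5$ and $\sigma>5/2$. Then $4$ and $8$ are not resonances. As $\omega\to0$ with $\pm\im\omega>0$, the following twice differentiable expansions hold in $\cB(\sigma,-\sigma)$.
\begin{itemize}
\item[(i)] If $4$ (resp.\ $8$) is regular, then
\begin{align*}
R_V(4+\omega)&=B_0^\pm+B_1^\pm\omega^{1/2}+O(\omega),\\
R_V(8-\omega)&=\widetilde B_0^\pm+\widetilde B_1^\pm\omega^{1/2}+O(\omega).
\end{align*}
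\item[(ii)] If $\beta>7$ and $4$ (resp.\ $8$) is an eigenvalue, then
\[
R_V(4+\omega)=-P_4\,\omega^{-1}+O(\omega^{-1/2}),\qquad R_V(8-\omega)=P_8\,\omega^{-1}+O(\omega^{-1/2}).
\]
\end{itemize}
\end{theorem}

The proof applies at non-threshold energies as well, which gives the time decay.

\begin{theorem}\label{thm:decay}
Let $\beta>7$ and $\sigma>5/2$. Then $H$ has finitely many eigenvalues and no singular continuous spectrum. As $t\to+\infty$,
\[
\|e^{-itH}P_{ac}(H)\|_{\cB(\sigma,-\sigma)}=
\begin{cases}
O(t^{-3/2})&\text{if $0,4,8,12$ are all regular},\\
O(t^{-1/2})&\text{otherwise}.
\end{cases}
\]
\end{theorem}

\begin{remark}
(1) These statements contain the three main theorems of \cite{CHY26}. The strict lower bounds required of $(\beta,\sigma)$ for the undifferentiated estimates compare as follows.
\begin{center}
\begin{tabular}{lcc}
 & \cite{CHY26} & this paper\\ \hline
elliptic, regular & $(3,3/2)$ & $(3,3/2)$\\
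elliptic, resonance & $(5,5/2)$ & $(5,3/2)$\\
elliptic, eigenvalue & $(7,7/2)$ & $(7,3/2)$\\
hyperbolic, regular & $(7,7/2)$ & $(5,5/2)$\\
hyperbolic, eigenvalue & $(11,11/2)$ & $(7,5/2)$\\
time decay & $(11,11/2)$ & $(7,5/2)$
\end{tabular}
\end{center}
In \cite{CHY26}, differentiability at $4$ and $8$ requires $\sigma>11/2$, and the time decay requires that there be no eigenvalues in $(0,12)\setminus\{4,8\}$.

(2) The absence of resonances in Theorem \ref{thm:hyp} is due to Nomura and Taira \cite{NT20}, who need only $\beta>7/2$. We reprove it in the range that we use.
\end{remark}

\subsection{Organization of the Paper}
Section \ref{sec:exp} treats the free resolvent, carries out the inversion, and deduces Theorems \ref{thm:ell} and \ref{thm:hyp}. Theorem \ref{thm:decay} is proved in Section \ref{sec:decay}.

\section{Proof of Resolvent Expansions}\label{sec:exp}

Multiplication $\cU$ by $(-1)^{n_1+n_2+n_3}$ satisfies $\cU H_0\,\cU=12-H_0$. Hence
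\begin{equation}\label{eq:reflect}
R_V(12-z)=-\cU R_{-V}(z)\,\cU,\qquad R_V(\bar z)=R_V(z)^* ,
\end{equation}
and the type of $12-\lambda$ for $V$ is the type of $\lambda$ for $-V$. We therefore fix $\lambda\in[0,6]$. Only $\lambda=0$ and $\lambda=4$ are needed before Section \ref{sec:decay}.

Write $\omega=k^2$, where $k$ ranges over
\[
Q=\begin{cases}
\{|k|<\delta,\ \im k>0\},&\lambda=0,\\
\{|k|<\delta,\ \im k>0,\ \re k>0\},&\lambda\ne0,
\end{cases}
\]
and $\delta>0$ is decreased whenever necessary. Set
\[
G(k)=R_0(\lambda+k^2),\qquad R(k)=R_V(\lambda+k^2).
\]
A holomorphic function on $Q$ is said to be $C^m$ on $\overline Q$ if it and its first $m$ derivatives extend continuously to $\overline Q$. Since $k\partial_k=2\omega\partial_\omega$, a term that is $O_2(k^a)$ in the variable $k$ is $O_2(\omega^{a/2})$ in the variable $\omega$. By the Leibniz rule, $O_2(k^a)O_2(k^b)=O_2(k^{a+b})$. If $T$ is invertible, then $(T+O_2(k))^{-1}=T^{-1}+O_2(k)$ for small $k$.

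\subsection{Free Resolvent Expansions}
For $f\in\ell^1(\Z^3)$ define
\[
\begin{aligned}
Lf&=\sum_nf(n)\in\C,& c&=\frac{i}{4\pi},&&\text{if }\lambda=0,\\
Lf&=\Big(\sum_n(-1)^{n_j}f(n)\Big)_{j=1,2,3}\in\C^3,\quad& c&=-\frac1{4\pi},&&\text{if }\lambda=4 .
\end{aligned}
\]
For all other $\lambda$ put $L=0$ and $c=1$.

\begin{lemma}\label{lem:free}
\begin{itemize}
\item[(i)] Let $m\ge1$ be an integer and $\sigma>m+1/2$. Then $G$ is $C^m$ on $\overline Q$ with values in $\cB(\sigma,-\sigma)$, and $G'(0)=cL^*L$. If $\lambda\ne0,4$, then $G$ is also $C^m$ as a function of $\omega$.
\item[(ii)] If $\lambda=0$, $s>3/2$ and $r>1/2$, then $G$ is bounded on $\overline Q$ with values in $\cB(s,-r)$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1: Reduction to $\R^3$.} Around each point $\theta^0$ with $h(\theta^0)=\lambda$ there is a smooth chart $\theta=\kappa(\xi)$ in which $h-\lambda$ equals one of
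\[
p(\xi)=\xi_1,\qquad p(\xi)=\xi_1^2+\xi_2^2+\xi_3^2,\qquad p(\xi)=\xi_1^2+\xi_2^2-\xi_3^2 .
\]
If $\nabla h(\theta^0)\ne0$, take $h-\lambda$ as the first coordinate. Otherwise $\lambda=0$ and $\theta^0=0$, or $\lambda=4$ and $\theta^0\in\{\pi e_1,\pi e_2,\pi e_3\}$. The coordinates $\xi_j=2\sin\frac{\theta_j-\theta^0_j}{2}$, suitably ordered, then give the second and the third form respectively, with $|\det\kappa'(0)|=1$.

Choose a finite partition of unity $\sum_a\chi_a^2=1$ on $\T^3$, with smooth $\chi_a\ge0$, such that each support either misses $\{h=\lambda\}$ or lies in one such chart $\kappa_a$. We arrange that each critical point on $\{h=\lambda\}$ has one quadratic chart, whose cutoff equals $1$ at that point. For each chart define $J_a:\ell^2\to L^2(\R^3)$ through the unitary Fourier transform on $\R^3$:
\[
\widehat{J_af}(\xi)=|\det\kappa_a'(\xi)|^{1/2}\,(\chi_a\cF f)(\kappa_a(\xi)),
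\]
extended by zero. Let $L^{2,\sigma}=\langle x\rangle^{-\sigma}L^2(\R^3)$. The two Fourier transforms identify $\ell^{2,\sigma}$ with $H^\sigma(\T^3)$ and $L^{2,\sigma}$ with $H^\sigma(\R^3)$. Smooth cutoffs and changes of variables preserve $H^\sigma$. Thus $J_a:\ell^{2,\sigma}\to L^{2,\sigma}$ and $J_a^*:L^{2,-\sigma}\to\ell^{2,-\sigma}$ are bounded for all $\sigma\ge0$.

Changing variables in $\int\chi_a^2(h-\lambda-\omega)^{-1}\cF f\,\overline{\cF g}\,d\theta$ gives
\begin{equation}\label{eq:transfer}
R_0(\lambda+\omega)=\sum_aJ_a^*\,(p_a(D)-\omega)^{-1}J_a+F(\omega),\qquad D=-i\nabla .
\end{equation}
Here $F$ collects the cutoffs whose supports miss $\{h=\lambda\}$. It is holomorphic near $\omega=0$ as a bounded operator on $\ell^2$. It remains to study the model resolvents from $L^{2,\sigma}$ to $L^{2,-\sigma}$.

\medskip
\textbf{Step 2: The linear model.} This occurs only for $\lambda\ne0$, so $\im\omega>0$ and
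\[
\big((D_1-\omega)^{-1}u\big)(x)=i\int_{-\infty}^{x_1}e^{i\omega(x_1-y)}u(y,x_2,x_3)\,dy .
\]
The $j$-th $\omega$-derivative of the kernel is bounded by $|x_1-y|^j$. For $j\le m$, the function $\langle x_1\rangle^{-\sigma}|x_1-y|^j\langle y\rangle^{-\sigma}$ lies in $L^2(\R^2)$. By dominated convergence, the weighted one-dimensional operator is $C^m$ in Hilbert--Schmidt norm up to $\im\omega=0$. Tensoring with the identity in $(x_2,x_3)$ and using $\langle x_1\rangle\le\langle x\rangle$, we find that these terms of \eqref{eq:transfer} are $C^m$ in $\omega$. Like $F$, they are therefore $C^m$ in $k$, with vanishing $k$-derivative at $0$.

\medskip
\textbf{Step 3: The quadratic models.} Let $\rho(x)=\sqrt{p(x)}\in[0,\infty)\cup i[0,\infty)$. We claim that
\begin{equation}\label{eq:kernel}
\partial_k(p(D)-k^2)^{-1}\quad\text{has the kernel}\quad c\,e^{ik\rho(x-y)} .
\end{equation}
For $\lambda=0$, differentiate the familiar kernel $e^{ik|x-y|}/(4\pi|x-y|)$. For $\lambda=4$, the convolution kernel of $e^{-itp(D)}$ is a product of three one-dimensional Schr\"odinger kernels and equals $e^{-i\pi/4}(4\pi t)^{-3/2}e^{ip(x)/4t}$. Since
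\[
\partial_k(p(D)-k^2)^{-1}=-2k\int_0^\infty t\,e^{itk^2}e^{-itp(D)}\,dt,
\]
its convolution kernel is the absolutely convergent integral
\[
-\frac{2ke^{-i\pi/4}}{(4\pi)^{3/2}}\int_0^\infty t^{-1/2}e^{itk^2+ip(x)/4t}\,dt=-\frac1{4\pi}e^{ik\rho(x)} .
\]
Here we used the classical formula
\[
\int_0^\infty t^{-1/2}e^{-at-b/t}\,dt=\frac{\sqrt\pi}{\sqrt a}\,e^{-2\sqrt a\sqrt b},\qquad\re a>0,\quad\re b\ge0,
\]
with the principal roots $\sqrt a=e^{-i\pi/4}k$ and $\sqrt b=e^{-i\pi/4}\rho(x)/2$. This proves \eqref{eq:kernel}.

On $\overline Q$ we have $|e^{ik\rho}|\le1$, and $|\rho(x)|\le|x|$. So the $j$-th $k$-derivative of the kernel in \eqref{eq:kernel} is bounded by $|x-y|^j$. For $j\le m-1$, the function $\langle x\rangle^{-\sigma}|x-y|^j\langle y\rangle^{-\sigma}$ lies in $L^2(\R^6)$. As in Step 2, the operator in \eqref{eq:kernel} is $C^{m-1}$ on $\overline Q$. Integrating from a point of the convex set $Q$ shows that $(p(D)-k^2)^{-1}$ is $C^m$ on $\overline Q$.

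At $k=0$ the kernel in \eqref{eq:kernel} is the constant $c$. In the chart centred at a critical point $\theta^0$,
\[
\int_{\R^3}J_af\,dx=(2\pi)^{3/2}(\cF f)(\theta^0)=\sum_ne^{-in\cdot\theta^0}f(n).
\]
Summing over the critical points gives $G'(0)=cL^*L$, and (i) follows.

For (ii), the model kernel is bounded by $|x-y|^{-1}$. Separating the regions $|x|\le|x-y|$ and $|x|>|x-y|$, we get
\[
\int\langle x\rangle^{-2r}|x-y|^{-2}\,dx\le2\int\langle x\rangle^{-2r}|x|^{-2}\,dx<\infty .
\]
Hence $\langle x\rangle^{-r}|x-y|^{-1}\langle y\rangle^{-s}\in L^2(\R^6)$, which gives the bound.
\end{proof}

\subsection{Inversion Near a Threshold}
Fix $s$ with $3/2<s<\beta/2$, and let $X=\ell^{2,-s}$. Then $V:X\to\ell^{2,s}$ is compact. Write $G_j=G^{(j)}(0)/j!$ and
\[
M(k)=I+G(k)V\ \text{ on }X,\qquad\cK=\operatorname{Ker}M(0),\qquad\cE=\{\phi\in\ell^2:H\phi=\lambda\phi\}.
\]
The space $\cK$ has finite dimension. Suppose that $k\in Q$ and $M(k)$ is invertible on $X$. Then $M^{-1}=I-GVM^{-1}$ is also bounded on $\ell^2$. Since $H-\lambda-k^2=(H_0-\lambda-k^2)M(k)$, the resolvent $R(k)$ exists and
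\begin{equation}\label{eq:res}
R=M^{-1}G=G-GVM^{-1}G .
\end{equation}

\begin{proposition}\label{prop:inv}
\begin{itemize}
\item[(1)] Let $\cK=\{0\}$, $m\ge1$ and $s,\sigma>m+1/2$. Then $R$ is $C^m$ on $\overline Q$ with values in $\cB(\sigma,-\sigma)$.
\item[(2)] Let $d\in\{1,2\}$ and $s>d+3/2$. If $d=1$, assume that $\cE=\{0\}$. Then there is an operator $A$ such that
\[
R(k)=Ak^{-d}+O(k^{1-d})\quad\text{in }\cB(\sigma,-\sigma),\qquad\sigma>3/2 .
\]
The remainder is $O_2(k^{1-d})$ if $\sigma>5/2$. For $d=2$ we have $A=-P_\lambda$.
\end{itemize}
\end{proposition}

The facts needed about $\cK$ are collected in the next lemma, which is proved after the proposition.

\begin{lemma}\label{lem:states}
\begin{itemize}
\item[(i)] $\langle M(0)\psi,V\phi\rangle=0$ for all $\psi\in X$ and $\phi\in\cK$.
\item[(ii)] Let $s>5/2$. Then $\cE=\{\phi\in\cK:LV\phi=0\}$, and
\[
\re\langle G_2V\phi,V\phi\rangle=\|\phi\|_{\ell^2}^2\qquad\text{for }\phi\in\cE.
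\]
If moreover $\lambda\ne0$, then $\cK=\cE$.
\item[(iii)] If $\lambda=0$, then $\cK=\{\phi\in W:H\phi=0\}$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:inv}]
The norm of $\cB(\sigma,-\sigma)$ decreases as $\sigma$ increases, so we may assume $\sigma\le s$. Then $\ell^{2,-\sigma}\subset X$ and $VX\subset\ell^{2,\sigma}$. Thus in \eqref{eq:res} we may estimate $G$ in $\cB(\sigma,-\sigma)$ and $M^{-1}$ as an operator on $X$.

\textbf{(1)} By the Fredholm alternative, $M(0)$ is invertible. By Lemma \ref{lem:free}, $M$ and hence $M^{-1}$ are $C^m$ on $\overline Q$ for small $\delta$. Now apply \eqref{eq:res}.

\textbf{(2)} Choose closed subspaces with
\[
X=X_0\oplus X_1\oplus X_2,\qquad X_1\oplus X_2=\cK,\qquad X_2=\cE,
\]
and let $\Pi_j$ be the associated projections. Put
\[
S(k)=\Pi_0+k^{-1}\Pi_1+k^{-2}\Pi_2 .
\]
The operator $M(0)$ vanishes on $\cK$, and $G_1V=cL^*LV$ vanishes on $\cE$. Also, $M$ is $C^{d+1}$ on $\overline Q$, and $\Pi_2=0$ if $d=1$. Taylor's formula therefore gives
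\begin{equation}\label{eq:T}
M(k)S(k)=T+O_2(k),\qquad T=M(0)\Pi_0+G_1V\Pi_1+G_2V\Pi_2 .
\end{equation}

We show that $T$ is invertible. As $T-I$ is compact, it suffices to check injectivity. Let $T\phi=0$ and $\phi_j=\Pi_j\phi$. By Lemma \ref{lem:states}(i) and $LV\phi_2=0$,
\[
0=\langle T\phi,V\phi_2\rangle=\langle G_2V\phi_2,V\phi_2\rangle ,
\]
so $\phi_2=0$ by Lemma \ref{lem:states}(ii). Next,
\[
0=\langle T\phi,V\phi_1\rangle=c\,|LV\phi_1|^2 ,
\]
so $\phi_1\in X_1\cap\cE=\{0\}$. Finally $M(0)\phi_0=0$, so $\phi_0\in X_0\cap\cK=\{0\}$.

For small $k$ it follows that
\[
M(k)^{-1}=S(k)\big(T^{-1}+O_2(k)\big)=k^{-d}\big(\Pi_dT^{-1}+O_2(k)\big).
\]
By Lemma \ref{lem:free}, $G(k)-G_0$ is $O(k)$ for $\sigma>3/2$ and $O_2(k)$ for $\sigma>5/2$. Substitution in \eqref{eq:res} gives the expansion, with
\begin{equation}\label{eq:A}
A=-G_0V\Pi_dT^{-1}G_0=\Pi_dT^{-1}G_0 .
\end{equation}
If $d=2$, then $A=\lim_{\varepsilon\downarrow0}i\varepsilon R_V(\lambda+i\varepsilon)$. By the spectral theorem this family converges strongly on $\ell^2$ to $-P_\lambda$, so $A=-P_\lambda$.
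\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:states}]
We use the identity
\begin{equation}\label{eq:pos}
\im\langle R_0(\lambda+i\varepsilon)f,f\rangle=\varepsilon\|R_0(\lambda+i\varepsilon)f\|_{\ell^2}^2,\qquad\varepsilon>0 .
\end{equation}

\textbf{(i)} Since $V$ is real, \eqref{eq:pos} gives $\im\langle M(0)u,Vu\rangle=\im\langle G_0Vu,Vu\rangle\ge0$ for all $u\in X$. For $u=\psi+\tau\phi$ this reads
\[
\im\langle M(0)\psi,V\psi\rangle+\im\big(\bar\tau\langle M(0)\psi,V\phi\rangle\big)\ge0 .
\]
As $\tau\in\C$ is arbitrary, the coefficient of $\bar\tau$ is zero.

\textbf{(ii)} Let $\phi\in\cK$. Then $\langle G_0V\phi,V\phi\rangle=-\langle\phi,V\phi\rangle$ is real. In \eqref{eq:pos} take $f=V\phi$, and on the left insert
\[
G(k)=G_0+ck\,L^*L+k^2G_2+o(k^2),\qquad k=e^{i\pi/4}\sqrt\varepsilon .
\]
After division by $\varepsilon$ we obtain, as $\varepsilon\downarrow0$,
\begin{equation}\label{eq:key}
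\|R_0(\lambda+i\varepsilon)V\phi\|_{\ell^2}^2
=\frac{\im(ce^{i\pi/4})}{\sqrt\varepsilon}\,|LV\phi|^2+\re\langle G_2V\phi,V\phi\rangle+o(1).
\end{equation}
If $LV\phi=0$, the right side is bounded. Since $R_0(\lambda+i\varepsilon)V\phi\to-\phi$ pointwise, Fatou's lemma gives $\phi\in\ell^2$. Letting $k\to0$ in $(H_0-\lambda-k^2)G(k)=I$ gives $(H_0-\lambda)G_0=I$, and hence
\begin{equation}\label{eq:factor}
(H_0-\lambda)M(0)=H-\lambda\quad\text{on }X .
\end{equation}
Thus $\phi\in\cE$.

Conversely, let $\phi\in\cE$. Because $H_0$ has no eigenvalues,
\[
R_0(\lambda+i\varepsilon)V\phi=-\phi-i\varepsilon R_0(\lambda+i\varepsilon)\phi\longrightarrow-\phi\quad\text{in }\ell^2 .
\]
So $\phi\in\cK$, and the left side of \eqref{eq:key} tends to $\|\phi\|_{\ell^2}^2$. Since $\im(ce^{i\pi/4})\ne0$, this forces $LV\phi=0$ and $\re\langle G_2V\phi,V\phi\rangle=\|\phi\|^2_{\ell^2}$.

If $\lambda=4$, then $\im(ce^{i\pi/4})<0$, whereas the left side of \eqref{eq:key} is nonnegative. Hence $LV\phi=0$ for every $\phi\in\cK$, that is, $\cK=\cE$. For $\lambda\ne0,4$ the same conclusion holds because $L=0$.

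\textbf{(iii)} If $\phi\in\cK$, then $\phi=-G_0V\phi\in W$ by Lemma \ref{lem:free}(ii), and $H\phi=0$ by \eqref{eq:factor}. Conversely, let $\phi\in W$ and $H\phi=0$. The same two facts show that $u=M(0)\phi$ lies in $W$ and satisfies $H_0u=0$. The distribution $\cF u$ is then supported at $0$, so $u$ is a polynomial. The only polynomial in $\ell^{2,-1}$ is zero, so $\phi\in\cK$.
\end{proof}

\subsection{The Elliptic Thresholds \texorpdfstring{$0$ and $12$}{0 and 12}}

\begin{proof}[Proof of Theorem \ref{thm:ell}]
By \eqref{eq:reflect} it suffices to take $\lambda=0$. Then $k^2$, $k\in Q$, covers the whole slit disc. Parts (ii) and (iii), with their derivatives, are Proposition \ref{prop:inv}(2) with $d=1$ and $d=2$. In part (i) we have $\cK=\{0\}$ by Lemma \ref{lem:states}(iii), and Proposition \ref{prop:inv}(1) with $m=1$ gives $R(k)=R(0)+O(k)$ and $R'(k)=O(1)$.

It remains to bound $R''(k)$ in part (i), assuming only $\beta>3$. We may take
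\[
3/2<s<\min\{5/2,\beta/2\},\qquad5/2<\sigma<\beta-1/2 .
\]
All bounds below are uniform on $Q$. We know that $G'$, $R$ and $R'$ are bounded in $\cB(s,-s)$, so $I-VR$ is bounded on $\ell^{2,s}$. By Lemma \ref{lem:free}(ii) with $r=\beta-\sigma$, the operator $VR=VG(I-VR)$ is bounded from $\ell^{2,s}$ to $\ell^{2,\sigma}$. Hence $I-VR$ is bounded on $\ell^{2,\sigma}$. Since $R(k)^*=R(-\bar k)$, duality shows that $I-RV$ is bounded on $\ell^{2,-\sigma}$. Differentiating $(I+GV)R=G$ twice gives
\[
R''=(I-RV)\big[G''(I-VR)-2G'VR'\big].
\]
Here $G''$ is bounded in $\cB(\sigma,-\sigma)$ and $G'VR'$ is bounded in $\cB(s,-s)$. Thus $R''$ is bounded in $\cB(\sigma,-\sigma)$, and $R(k)=R(0)+O_2(k)$.
\end{proof}

\begin{remark}
At a resonance, $LV$ is injective on $\cK$, so $\cK$ is spanned by one state $\phi$. Pair the equation $T\psi=G_0g$ with $V\phi$, and use that $G_0$ is symmetric for $\lambda=0$. Then \eqref{eq:A} becomes
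\[
A_1g=4\pi i\,\Big|\sum_nV(n)\phi(n)\Big|^{-2}\langle g,\phi\rangle\,\phi .
\]
In particular $A_1\ne0$.
\end{remark}

\subsection{The Hyperbolic Thresholds \texorpdfstring{$4$ and $8$}{4 and 8}}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
By \eqref{eq:reflect} it suffices to take $\lambda=4$ and $\im\omega>0$. Choose $5/2<s<\beta/2$. The threshold states for the upper sign form the space $\cK\cap\ell^{2,-1}$, and $\cK=\cE\subset\ell^2$ by Lemma \ref{lem:states}(ii). So $4$ is not a resonance, and it is regular exactly when $\cK=\{0\}$. In that case, Proposition \ref{prop:inv}(1) with $m=2$ and Taylor's formula give
\[
R(k)=R(0)+kR'(0)+O_2(k^2),
\]
which is (i). If $\beta>7$, choose $s>7/2$. Then (ii) is Proposition \ref{prop:inv}(2) with $d=2$.
\end{proof}

\section{Application: Time-decay Estimates}\label{sec:decay}

In this section $\beta>7$ and $\sigma>5/2$, and norms are those of $\cB(\sigma,-\sigma)$. We first record what Section \ref{sec:exp} gives at an arbitrary energy.

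\begin{lemma}\label{lem:local}
For $\lambda\in\R$ put $F_\lambda(\omega)=R_V(\lambda+\omega)+\omega^{-1}P_\lambda$. As $\omega\to0$ with $\im\omega>0$, we have $F_\lambda(\omega)=O_2(\omega^{-1/2})$. If $\lambda$ is a regular threshold or is not a threshold, then $F_\lambda''(\omega)=O(\omega^{-3/2})$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
By Lemma \ref{lem:local}, every real $\lambda$ has a punctured neighbourhood on which $R_V(x+i\varepsilon)$ stays bounded as $\varepsilon\downarrow0$, locally uniformly in $x$. By Stone's formula, the spectral measure of each $f$ in the dense subspace $\ell^{2,\sigma}$ is absolutely continuous there. Since the spectrum is compact, the singular spectrum is a finite set. This proves the first assertion and shows that
\[
R_c(z):=R_V(z)P_{ac}(H)=R_V(z)+\sum_\mu(z-\mu)^{-1}P_\mu ,
\]
with a finite sum over the eigenvalues.

Let $\gamma=3/2$ if all four thresholds are regular, and $\gamma=5/2$ otherwise. By Lemma \ref{lem:local}, $\|R_c''(z)\|\lesssim|z-\lambda|^{-\gamma}$ in the upper half of a disc about each real $\lambda$. Finitely many of these discs cover the spectrum, and away from the spectrum $\|R_c''(z)\|\lesssim\langle z\rangle^{-3}$. Hence, for small $\varepsilon>0$,
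\[
\int_\R\|R_c''(x+i\varepsilon)\|\,dx\lesssim\varepsilon^{1-\gamma}.
\]
For $t>0$ and real $\mu$, the residue theorem gives
\[
\int_{\R+i\varepsilon}2e^{-itz}(\mu-z)^{-3}\,dz=-2\pi i\,t^2e^{-it\mu}.
\]
By the spectral theorem,
\[
e^{-itH}P_{ac}(H)=-\frac1{2\pi i\,t^2}\int_{\R+i\varepsilon}e^{-itz}R_c''(z)\,dz .
\]
The choice $\varepsilon=1/t$ yields $\|e^{-itH}P_{ac}(H)\|\lesssim t^{\gamma-3}$, as claimed.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Since $V$ is compact, the essential spectrum of $H$ is $[0,12]$. For $\lambda$ outside this interval, $F_\lambda$ is holomorphic at $0$. By \eqref{eq:reflect} we may thus assume $\lambda\in[0,6]$. Take $7/2<s<\beta/2$ and, without loss of generality, $\sigma\le s$. The first claim is Proposition \ref{prop:inv}(2) with $d=2$, which makes no assumption on $\cK$ or $\cE$. At regular thresholds the second claim follows from Theorems \ref{thm:ell}(i) and \ref{thm:hyp}(i).

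Now let $\lambda\ne0,4$. Then $\Pi_1=0$, and $M$ is $C^3$ in $\omega$ by Lemma \ref{lem:free}(i). So the operator
\[
N:=MS=M\Pi_0+\omega^{-1}\big(M-M(0)\big)\Pi_2
\]
of \eqref{eq:T} is $C^2$ in $\omega$, and its value $T$ at $0$ is invertible. By \eqref{eq:res},
\[
\omega R_V(\lambda+\omega)=\omega G-GV(\omega\Pi_0+\Pi_2)N^{-1}G
\]
is $C^2$ in $\omega$ on a closed upper half-disc, with value $-P_\lambda$ at $0$. Taylor's formula gives $\omega F_\lambda(\omega)=\omega B+O_2(\omega^2)$ for some operator $B$. Therefore $F_\lambda''(\omega)=O(\omega^{-1})$, which is stronger than required.
\end{proof}

\end{document}
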